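# Exact reconstruction of the AdS boundary from a vortex defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias has proposed that the boundary of an asymptotically AdS space $M^{d+1}$ is the $n\to\infty$ limit of a codimension-two $\mathbb Z_n$ defect in an Einstein manifold $X^{d+2}$. We show that no sequence of vacuum solutions of the proposed form has this limit, and we identify the missing source as a winding scalar. We then prove the reconstruction for exact solutions of one fixed theory, gravity coupled to an easy-plane $O(3)$ sigma model. For $d=2$, every asymptotically AdS Einstein metric is locally such a limit. For $d\ge3$, so is every analytic one with Ricci-flat boundary metric, whatever its stress tensor. A Ricci-flat representative of the boundary is also necessary. Both Fefferman–Graham data are recovered from the metric on the defect. The Brown–Henneaux central charge follows without tuning the curvature of the defect, and a closed-form family reproduces the universal part of the sphere free energy in every dimension.

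## 1 Introduction

### 1.1 Can a defect become a boundary?

The conformal boundary of AdS lies at infinite distance, while a conical defect lies at finite distance. Arias [1] proposed that they are nevertheless two phases of one object. Near a $\mathbb Z_n$ defect $\Sigma_\star$, spacetime has the form
$$X_n=D^2/\mathbb Z_n\times\Sigma^d .$$
As $n\to\infty$ the cone collapses to an interval, and its tip should become the boundary $\Sigma$ of an asymptotically AdS space $M^{d+1}$.

The evidence in [1] consists of a formal limit of the field equations, a second-order expansion about the defect, and a central charge $3\ell/[(1+4\mu)G_3]$. This charge takes the Brown–Henneaux value [2] when a curvature parameter is set to $\mu=1/4$. No family of solutions undergoing the transition is constructed there. We ask whether such families exist, and which spaces $M$ they produce.

### 1.2 Results and outline

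In §2 we show that the transition cannot occur in vacuum within the ansatz of [1]. The obstruction tells us which source is missing. We write down a theory containing it, with closed-form solutions that undergo the transition.

In §3 we prove the main result. With no symmetry assumed along $\Sigma$, we construct exact solutions on a neighborhood of the defect whose coordinate size is independent of $n$. They converge to a prescribed Einstein metric on $M$. We also determine which boundary metrics can occur.

In §4 we compute the stress tensor, the central charge and the sphere free energy. Curvature formulae and the construction of the defect data are in the appendices.

Several ingredients have precedents. Gregory [3] found global vortices with an AdS$\,\times S^1$ throat by a phase-plane argument; see also [4]. Kim, Kim and Lee [5] studied sigma-model half-lumps without a potential, by series and numerics. These solutions have maximally symmetric world-volumes. Our simplest solution is a codimension-two analogue of Gremm's thick wall [6]. Expansions about the fixed locus of a Killing field are well understood for an individual vacuum solution [7], and we use the Fuchsian method in the spirit of [8].

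The relation between brane curvature and the holographic stress tensor is known for Randall–Sundrum branes [9, 10]. The closest work to §3 is that of Figueras and Wiseman [11] and Stein [12]. They build thin codimension-one branes perturbatively from a given AdS solution, assuming that nearby bulk solutions exist. Our choice of defect data follows theirs. What we add is a nonlinear existence and convergence theorem for a smooth codimension-two core. Wedge and cone holography [13] differ from our setting, since their dual theory lives on a locus that is already at infinity.

## 2 Global geometries with a vortex defect

Throughout, $d\ge2$ and the angle $\phi$ has period $2\pi/n$. The metric on $\Sigma$ may have any signature.

### 2.1 The obstruction in vacuum

The ansatz of [1] is
$$g_n=\frac{R_0^2(d\theta^2+\sin^2\theta\,d\phi^2)+h(\theta,x)}{u(\theta)^2},\qquad u(0)>0 .\tag{2.1}$$
We let $R_0$, $u$ and $h$ depend arbitrarily on $n$. Write $g_n=\gamma_n+N_n^2d\phi^2$. The Einstein condition $\mathrm{Ric}=-(d+1)g_n/L^2$ reads
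$$\nabla^2N_n=N_n\Big(\mathrm{Ric}(\gamma_n)+\frac{d+1}{L^2}\gamma_n\Big),\qquad \Delta N_n=\frac{d+1}{L^2}N_n ,\tag{2.2}$$
where $\nabla^2$ is the Hessian and $\Delta$ is its trace.

**Proposition 1.** *Suppose that $\gamma_n\to g_M$ in $C^2$ on compact subsets of $\{\theta>0\}$, with $\mathrm{Ric}(g_M)=-d\,g_M/\ell^2$. Then $\ell=L$, and $\theta=0$ is not a conformal boundary of $g_M$.*

*Proof.* Tracing (2.2) gives $R(\gamma_n)=-d(d+1)/L^2$, so $\ell=L$.

Let $s$ be the distance from the defect, and let $v$ be the volume element of the slices of constant $\theta$ in $\gamma_n$. The second equation in (2.2) is $\partial_s(v\,\partial_sN_n)=(d+1)vN_n/L^2$. Since $v\,\partial_sN_n>0$ at the tip, $\partial_sN_n>0$ everywhere. The trace of the first equation along the slices gives
$$\frac{\partial_sN_n}{N_n}\frac{\partial_sv}{v}\longrightarrow-\frac{d^2}{L^2}+\frac{d(d+1)}{L^2}>0 .$$
The limiting volume element is therefore nondecreasing in $\theta$. It stays bounded as $\theta\to0$, whereas at a conformal boundary it diverges. ∎

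In [1], the $\phi\phi$ equation is dropped at large $n$ because it carries a factor $n^{-2}$. That factor comes from the normalization of the angle and is absent in an orthonormal frame. The remaining equations led there to $\ell^2/L^2=d/(d+1)$ and to the metric $g=g_M+\ell^2d\phi^2$. This metric satisfies
$$\mathrm{Ric}(g)+\frac{d+1}{L^2}\,g=d\;\big(d\phi\otimes d\phi\big) .$$
The right-hand side is the source due to a scalar winding around the circle. The defect should therefore be the core of a vortex.

### 2.2 The missing source

Set $\ell=1$, and let $m$ be a unit vector field with values in $\mathbb R^3$. Consider the Lagrangian
$$\frac{R-d\,|\partial m|^2-d\,U(m)}{16\pi G_{d+2}},\qquad U=\operatorname{tr}Q-(d+2)\,Q(m,m),\tag{2.3}$$
where $Q$ is a constant symmetric matrix. Unless stated otherwise,
$$Q=\operatorname{diag}(1,1,0),\qquad U=(d+2)m_3^2-d .$$
The vacua $m_3=0$ have $L^2=(d+1)/d$, which is the ratio found in [1].

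The field equations are
$$E:=\mathrm{Ric}-d\,\partial m\cdot\partial m-Ug=0,\qquad S:=\big[\Delta m+(d+2)Qm\big]^\top=0,\tag{2.4}$$
where $\top$ projects orthogonally to $m$. For arbitrary fields, the Bianchi identity gives
$$\nabla^\mu\big(E_{\mu\nu}-\tfrac12g_{\mu\nu}\operatorname{tr}E\big)=-d\,S\cdot\partial_\nu m .\tag{2.5}$$

The couplings are chosen so that $m$ combines with a conformal factor. Write
$$g=\hat g/u^2,\qquad m=\Phi/u,\qquad u=|\Phi|,\qquad \Gamma_{ab}=\hat g^{\mu\nu}\partial_\mu\Phi_a\partial_\nu\Phi_b-Q_{ab}.$$
The kinetic term of $m$ then cancels against part of the Hessian of $u$. As shown in Appendix A,
$$E=\widehat{\mathrm{Ric}}+\frac{d}{u^2}\,\Phi\cdot\hat\nabla^2\Phi+\frac{\Phi\cdot\hat\Delta\Phi+\operatorname{tr}\Gamma-(d+2)\Gamma(m,m)}{u^2}\,\hat g,\tag{2.6}$$
$$S=\big[u\hat\Delta\Phi-(d+2)\Gamma m\big]^\top.\tag{2.7}$$

Our solutions are smooth on $D^2\times\Sigma$ and invariant under simultaneous rotations of the disk and of $(m_1,m_2)$. The quotient by the subgroup $\mathbb Z_n$ is $X_n$. Its defect has cone angle $2\pi/n$ and the usual tension $(1-1/n)/4G_{d+2}$.

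### 2.3 Two examples

**Ricci-flat defects.** Let $h_{(0)}$ be Ricci-flat. Take $\hat g=dy_1^2+dy_2^2+h_{(0)}$ and $\Phi=(y_1,y_2,\epsilon)$. Then $\widehat{\mathrm{Ric}}$, $\hat\nabla^2\Phi$ and $\Gamma$ all vanish. Hence
$$g=\frac{dr^2+r^2d\phi^2+h_{(0)}}{r^2+\epsilon^2},\qquad m=\frac{(r\cos\phi,\,r\sin\phi,\,\epsilon)}{\sqrt{r^2+\epsilon^2}}\tag{2.8}$$
is an exact solution. For $\epsilon>0$, the locus $r=0$ is an interior defect. As $\epsilon\to0$, the metric tends to $(dr^2+h_{(0)})/r^2+d\phi^2$.

The parameter $\epsilon$ is the zero mode $u_0$ of [1]. The field equations do not relate it to $n$. As in [1], we send $\epsilon=\epsilon_n\to0$ when $n\to\infty$, and any such sequence will do. The circle has limiting length $2\pi/n$, so we hold fixed
$$G_{d+1}=\frac{n\,G_{d+2}}{2\pi}.\tag{2.9}$$

**Spherical defects.** Detune the potential to $Q=\operatorname{diag}(1,1,-\epsilon^2)$, and take
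$$g=\frac{d\theta^2+\sin^2\theta\,d\phi^2+\cos^2\theta\,g_{S^d}}{\sin^2\theta+\epsilon^2},\qquad \Phi=w\,e+\epsilon\,e_3,\tag{2.10}$$
with $w=\sin\theta$ and $e=(\cos\phi,\sin\phi,0)$. Here $\hat g$ is the unit sphere, so
$$\hat\nabla^2\Phi=-w\,e\,\hat g,\qquad \Gamma=-w^2e\otimes e+\epsilon^2e_3\otimes e_3,\qquad \operatorname{tr}\Gamma=\Gamma(m,m)=\epsilon^2-w^2 .$$
Equations (2.6) and (2.7) give
$$u^2E=\big[(d+1)u^2-(2d+2)w^2-(d+1)(\epsilon^2-w^2)\big]\hat g=0,\qquad S=-(d+2)\epsilon^2m^\top=0 .$$
This solution has exactly the form (2.1). Its defect is a sphere of radius $1/\epsilon$, and its limit $M$ is all of hyperbolic space.

## 3 Boundary reconstruction from local defect data

### 3.1 The data at the AdS boundary

Consider an Einstein metric
$$g_M=\frac{dr^2+h_r}{r^2},\qquad \mathrm{Ric}(g_M)=-d\,g_M,\qquad h_r=h_{(0)}+h_{(2)}r^2+\cdots .\tag{3.1}$$
We use the following standard facts.

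For $d=2$ [14, 15], one has $h_r=h_{(0)}+r^2h_{(2)}+\frac14r^4h_{(2)}h_{(0)}^{-1}h_{(2)}$, with
$$\operatorname{tr}h_{(2)}=-\tfrac12R(h_{(0)}),\qquad \nabla^jh_{(2)ij}=\nabla_i\operatorname{tr}h_{(2)} .\tag{3.2}$$
Changing the representative to $e^{2\sigma}h_{(0)}$ replaces $h_{(2)}$ by
$$h_{(2)}+\nabla^2\sigma-d\sigma\otimes d\sigma+\tfrac12|d\sigma|^2h_{(0)} .\tag{3.3}$$

For $d\ge3$ [16, 17], the Taylor series of $h_r$ is determined by $h_{(0)}$ and $h_{(d)}$. If $h_{(0)}$ is Ricci-flat, then $h_r=h_{(0)}+h_{(d)}r^d+\cdots$, with $h_{(d)}$ traceless and conserved. Every analytic pair of this kind gives a convergent series. The holographic stress tensor is then $\langle T\rangle=d\,h_{(d)}/16\pi G_{d+1}$ [15].

### 3.2 The reconstruction theorem

We look for solutions of the form
$$\hat g=dr^2+r^2e^{2b}d\phi^2+h,\qquad \Phi=(re^a\cos\phi,\;re^a\sin\phi,\;\epsilon),\tag{3.4}$$
where $a$, $b$ and $h$ depend on $(r,x)$. They are regular at the defect if these fields are smooth and even in $r$, with $b|_{r=0}=0$.

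Call $g_M$ *reconstructible near $p\in\Sigma$* if the following hold.

- For all small $\epsilon>0$, there are regular solutions (3.4) of (2.4) on one fixed collar about $p$.
- As $\epsilon\to0$, the fields $(a,b,h)$ converge in $C^2$ up to $r=0$, and with all derivatives for $r>0$.
- The limit has $a=b$, and $e^{-2a}(dr^2+h)/r^2$ is isometric to $g_M$ near $p$ by a map that is the identity on $\Sigma$.

The orbifolds $X_n$ then collapse to $M$, and the defect becomes its conformal boundary.

**Theorem.**

1. *If $d=2$, every smooth metric (3.1) is reconstructible near every boundary point.*
2. *If $d\ge3$, the same holds whenever $h_r$ is analytic up to $r=0$ and $h_{(0)}$ is Ricci-flat. The metric $h_\epsilon/\epsilon^2$ induced on the defect satisfies*
$$h_{(0)}=\lim_{\epsilon\to0}h_\epsilon,\qquad h_{(d)}=\frac{2}{d(d-2)}\lim_{\epsilon\to0}\epsilon^{2-d}\,\mathrm{Ric}(h_\epsilon).\tag{3.5}$$
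3. *Conversely, if $g_M$ is reconstructible near $p$, then the conformal class of $h_{(0)}$ contains a Ricci-flat metric near $p$.*

Part 2 covers every analytic stress tensor on a conformally flat boundary. This includes AdS black holes and time-dependent geometries without symmetry.

**Proof of part 1.** Set (3.3) to zero and regard it as a first-order system for the one-form $\upsilon=d\sigma$. Commuting derivatives gives the integrability condition
$$\nabla^jh_{(2)ij}-\nabla_i\operatorname{tr}h_{(2)}+\big(\operatorname{tr}h_{(2)}+\tfrac12R\big)\upsilon_i=0 .$$
This holds identically by (3.2). The Frobenius theorem gives a local solution $\upsilon$, which is closed because $\nabla\upsilon$ is symmetric. In the new representative $h_{(2)}=0$, so $h_r=h_{(0)}$ is flat. Now apply (2.8). The original stress tensor is encoded in the Weyl factor of the defect metric. ∎

### 3.3 The local equations

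A dot denotes $r\partial_r$, a circle denotes the trace-free part, and $D$ is the connection of $h$. Define a scalar $k$ and a trace-free symmetric tensor $q$ by
$$\dot h=2q+\tfrac2dk\,h .\tag{3.6}$$
Put $w=re^a$, and set
$$\mathcal La=\ddot a+\dot a+\dot a^2,\qquad \mathcal Ha=DDa+Da\otimes Da,$$
$$A=(1+\dot a)^2+r^2|Da|^2-e^{-2a},\qquad B=e^{-2b}-e^{-2a},$$
$$\rho^2=r^2+\epsilon^2,\qquad t=\frac{r^2}{\rho^2},\qquad \Theta=\frac{w^2}{u^2}=\frac{te^{2a}}{1+t(e^{2a}-1)} .$$
The matrix $\Gamma$ has eigenvalues $e^{2a}A$, $e^{2a}B$ and $0$ along $e$, $\partial_\phi e$ and $e_3$. With $W=\hat\nabla^2w/w-d\phi^2$, the equations $S=E=0$ become
$$\operatorname{tr}_{\hat g}W=(d+2)\frac{\Theta A}{r^2},\qquad \widehat{\mathrm{Ric}}+d\,\Theta W+\frac{\Theta(A+B)}{r^2}\,\hat g=0 .\tag{3.7}$$

By Appendix A, the scalar equation and the $\phi\phi$, $rr$ and trace-free $ij$ components are
$$\mathcal La+(1+\dot b+k)(1+\dot a)-e^{-2b}+r^2(\operatorname{tr}\mathcal Ha+Da\cdot Db)=(d+2)\Theta A,\tag{3.8}$$
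$$\mathcal Lb+k(1+\dot b)+r^2\operatorname{tr}\mathcal Hb=\Theta\Big[d\big((1+\dot a)(1+\dot b)-e^{-2b}+r^2Da\cdot Db\big)+A+B\Big],\tag{3.9}$$
$$\dot k-k+\tfrac1dk^2+q_{ij}q^{ij}+\mathcal Lb=\Theta\big[d\,\mathcal La+A+B\big],\tag{3.10}$$
$$\dot q-2qh^{-1}q+\Big[\tfrac{d-2}{d}k+\dot b-d\,\Theta(1+\dot a)\Big]q=r^2\big[\mathrm{Ric}(h)-\mathcal Hb+d\,\Theta\,\mathcal Ha\big]^\circ .\tag{3.11}$$
The $ri$ components and the trace of the $ij$ components will be treated as constraints. The mixed components involving $\phi$ vanish identically.

**The scalar modes.** Drop $q$ and all $x$-derivatives, and linearize (3.8)–(3.10) about zero:
$$\begin{aligned}
\ddot a+2\dot a+\dot b+2b+k&=2(d+2)\,t\,(\dot a+a),\\
\ddot b+\dot b+k&=t\big[(d+2)\dot a+4a+d\,\dot b+2(d-1)b\big],\\
\dot k-k+\ddot b+\dot b&=t\big[d\,\ddot a+(d+2)\dot a+4a-2b\big].
\end{aligned}$$
For $z=(a,\dot a,b,\dot b,k)$, this is a system $\dot z=\mathcal M(t)z$ with $\mathcal M$ polynomial in $t$. Substituting $z\propto r^\lambda$ at $t=0$ and $t=1$ gives
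$$\begin{aligned}
\det(\lambda-\mathcal M(0))&=\lambda^2(\lambda+1)(\lambda+2)(\lambda-2),\\
\det(\lambda-\mathcal M(1))&=(\lambda+1)(\lambda-2)(\lambda-d-2)(\lambda^2-d\lambda-2d).
\end{aligned}\tag{3.12}$$
At $t=1$, the last factor comes from the difference of the first two equations, which involves only $b-a$. The other three factors come from setting $b=a$. These five roots are distinct, and the largest is $d+2$.

An error made in the core can thus be amplified by $\epsilon^{-d-2}$ before it reaches finite $r$. However, $q$ enters the scalar equations only quadratically. We will arrange that $q=O(\epsilon^d)$ in the core, so that the source is $O(\epsilon^{2d})$. This beats the amplification when $d\ge3$.

### 3.4 Existence and the boundary limit

We now prove part 2.

**Data on the defect.** Put $\tau=\frac12d(d-2)h_{(d)}$. Appendix B constructs metrics $h_\epsilon$, holomorphic near a fixed closed polydisc $\bar\Omega\subset\mathbb C^d$ centered at $p$, such that
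$$R(h_\epsilon)=0,\qquad h_\epsilon\to h_{(0)},\qquad \tau_\epsilon:=\epsilon^{2-d}\mathrm{Ric}(h_\epsilon)\to\tau .\tag{3.13}$$
The convergence is uniform on a neighborhood of $\bar\Omega$. We take the radius of $\Omega$ to be at most one. We also include the value $\epsilon=0$, with $\rho=r$, $t=1$, $h_\epsilon=h_{(0)}$ and $\tau_\epsilon=\tau$.

**A first-order system.** Let $\partial$ denote $x$-derivatives and set $H=h-h_\epsilon$. Introduce the additional unknowns $\xi=(\partial a,\partial b)$ and $\chi=(H,\partial H)$. Equations (3.6) and (3.8)–(3.11) take the form
$$\begin{aligned}
\dot z-\mathcal M(t)z&=O(z^2,q^2)+r^2O(\xi,\partial\xi),\\
\dot q-d\,t\,q-r^2\mathrm{Ric}(h_\epsilon)&=O(zq,q^2)+r^2O(\xi,\partial\xi,\chi,\partial\chi),\\
\dot\xi&=O(\partial z),\\
\dot\chi&=O(q,\partial q,z,\partial z).
\end{aligned}\tag{3.14}$$
Each $O(\cdots)$ is a sum of the listed monomials. Its coefficients are holomorphic in $r$, $t$, $x$ and the undifferentiated unknowns. They are bounded uniformly in $\epsilon$ when $|t|\le2$ and $r$ and the unknowns are small.

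The left-hand side of the second equation vanishes on
$$q_0=\frac{\rho^2(\rho^{d-2}-\epsilon^{d-2})}{d-2}\,\tau_\epsilon .\tag{3.15}$$
Set $\omega=r^2\rho^{d-2}$, and divide each unknown by a weight:
$$Y=\Big(\frac{z}{\omega^2/r},\ \frac q\omega,\ \frac{\xi}{\omega^2/r^2},\ \frac{\chi}{\omega/r}\Big).$$
Now divide each right-hand side of (3.14) by $r$ times the weight of its own unknown. The four divisors are $\omega^2$, $r\omega$, $\omega^2/r$ and $\omega$. In terms of $Y$, every term is left with nonnegative powers of $r$ and $\rho$. The result, $\mathcal F(r,x,Y,\partial Y)$, is therefore affine in $\partial Y$, with uniformly bounded holomorphic coefficients.

It suffices to solve
$$Y(r)=Y_0(r)+\int_0^r\mathcal K(r,s)\,\mathcal F(s,x,Y,\partial Y)\,ds,\qquad Y_0=(0,q_0/\omega,0,0).\tag{3.16}$$
The kernel $\mathcal K$ is block diagonal and independent of $x$. Each block is the homogeneous propagator of the corresponding line of (3.14), multiplied by the weight at $s$ and divided by the weight at $r$.

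**The kernel is uniformly bounded.** For $\epsilon>0$, let $r$ range over
$$\mathcal S_\epsilon=\{r\in\mathbb C:\ 3(\operatorname{Im}r)^2<(\operatorname{Re}r)^2+\epsilon^2\}.$$
For $\epsilon=0$, take $\mathcal S_0=\mathbb C$. These sets are star-shaped, and we integrate along rays. On them, $\frac12(|r|^2+\epsilon^2)\le|\rho|^2\le|r|^2+\epsilon^2$.

The $q$ block of $\mathcal K$ is
$$\frac{\omega(s)}{\omega(r)}\frac{\rho(r)^d}{\rho(s)^d}=\frac{t(s)}{t(r)},$$
which is bounded. The $\xi$ and $\chi$ blocks are ratios of weights and are also bounded.

Let $\mathcal P(r,s)$ be the propagator of $\dot z=\mathcal Mz$. For $|s|\le\epsilon$, we have $\mathcal M(t)-\mathcal M(0)=O(|s|^2/\epsilon^2)$. For $|s|\ge\epsilon$, we have $\mathcal M(t)-\mathcal M(1)=O(\epsilon^2/|s|^2)$. Both errors have bounded integrals against $d|s|/|s|$. Gronwall's inequality and (3.12) give
$$\|\mathcal P(r,s)\|\le C\begin{cases}|r/s|^3,&|s|\le|r|\le\epsilon,\\ |r/s|^{d+2},&\epsilon\le|s|\le|r|.\end{cases}$$
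The weight $|\omega^2/r|$ is comparable to $\epsilon^{2d-4}|r|^3$ in the first range and to $|r|^{2d-1}$ in the second. Since $d+2\le2d-1$, the $z$ block is bounded in both ranges. Composition gives the bound for $|s|\le\epsilon\le|r|$.

Finally, $Y_0$ and $\partial Y_0$ are bounded. Indeed,
$$\frac{q_0}{\omega}=\frac{1-\nu^{d-2}}{1-\nu^2}\,\frac{\tau_\epsilon}{d-2},\qquad \nu=\frac\epsilon\rho,$$
with $\operatorname{Re}\nu\ge0$ and $|\nu|\le\sqrt2$.

**Contraction.** We use a weighted norm of Nagumo type; compare [18]. For small $r_*>0$, put
$$\delta(r,x)=\operatorname{dist}_\infty(x,\partial\Omega)-|r|/r_* .$$
On holomorphic functions on $\{r\in\mathcal S_\epsilon,\ x\in\Omega,\ \delta>0\}$, use the complete norm
$$\|Y\|=\sup\big(|Y|+\delta^{1/2}|\partial Y|\big).$$
Consider the ball of radius $1+\sup_\epsilon\|Y_0\|$. All weights are $O(r_*)$, so the original unknowns are small on this ball. Since $\mathcal F$ is affine in $\partial Y$,
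$$|\mathcal F(Y)|\le C\delta^{-1/2},\qquad |\mathcal F(Y)-\mathcal F(\tilde Y)|\le C\delta^{-1/2}\|Y-\tilde Y\| .$$
Cauchy's estimate on discs of radius $\delta/2$ gives the same bounds for the $x$-derivatives, with $\delta^{-3/2}$ in place of $\delta^{-1/2}$. Moreover,
$$\int_0^{|r|}\delta^{-1/2}\,d|s|\le2r_*,\qquad \int_0^{|r|}\delta^{-3/2}\,d|s|\le2r_*\,\delta(r,x)^{-1/2}.$$
The integral operator in (3.16) thus has size and Lipschitz constant at most $Cr_*$ on the ball, with $C$ independent of $\epsilon$. For one fixed small $r_*$, equation (3.16) has a unique solution in the ball for every small $\epsilon\ge0$.

**Regularity at the defect.** The auxiliary unknowns equal the derivatives they represent, because the differences are constant in $r$ and vanish at $r=0$. Equations (3.6) and (3.11) give
$$r\partial_r\operatorname{tr}_hq=-\big[k+\dot b-d\,\Theta(1+\dot a)\big]\operatorname{tr}_hq .$$
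For $\epsilon>0$, the bracket and $\operatorname{tr}_hq$ both vanish at $r=0$. Hence $q$ is trace-free.

For $\epsilon>0$, the unweighted integral equations are invariant under $r\to-r$ and under complex conjugation. By uniqueness, $a$, $b$ and $h$ are even and real. Also $a,b=O(r^3)$ and $h|_{r=0}=h_\epsilon$. The solution is therefore regular, with induced metric $h_\epsilon/\epsilon^2$.

**The constraints.** Fix $\epsilon>0$. We have shown that $S=0$, and that the only components of $E$ that may be nonzero are $E^i{}_j=\mathcal C\delta^i_j$ and $E^r{}_i=\mathcal C_i$. Identity (2.5) becomes
$$\partial_r\mathcal C=O(\mathcal C,\mathcal C_j,\partial\mathcal C_j),\qquad \partial_r(r\,\mathcal C_i)=r\,O(\mathcal C,\partial\mathcal C,\mathcal C_j),$$
with coefficients analytic at $r=0$. The first equation has no $1/r$ term, because the mixed $rr$ and $\phi\phi$ components of $E-\frac12g\operatorname{tr}E$ are equal.

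Since $z=O(r^3)$, the trace of the $ij$ block of (3.7) reduces at $r=0$ to $R(h_\epsilon)$, which is zero. So $\mathcal C=O(r)$. If $\mathcal C=O(r^j)$, the equations above give $\mathcal C_i=O(r^{j+1})$ and then $\mathcal C=O(r^{j+1})$. By induction and analyticity, $\mathcal C=\mathcal C_i=0$. All the field equations hold.

**Convergence.** For real $r>0$, the ingredients of (3.16) converge as $\epsilon\to0$ to their values at $\epsilon=0$. By dominated convergence and Cauchy's formula in $x$, so does each Picard iterate. The contraction rate is uniform, so the solutions converge too. They are uniformly bounded and holomorphic in the sector $|\arg r|<\pi/6$. Vitali's theorem then gives convergence with all derivatives for $r>0$.

Next, $a,b,H=O(|\rho|^d)$, and $\mathcal S_\epsilon$ contains a disc of radius comparable to $\rho$ about each real $r$. On a smaller collar, the derivatives of $a$, $b$ and $H$ of order at most two are therefore $O(\rho^{d-2})$. These are uniformly small when $r$ and $\epsilon$ are small. This proves convergence in $C^2$ up to $r=0$.

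**Identification of the limit.** The limit solves the field equations and is analytic up to $r=0$. It has
$$g=g_\infty+N^2d\phi^2,\qquad g_\infty=\frac{dr^2+h}{r^2e^{2a}},\qquad N=e^{b-a},\qquad m=(\cos\phi,\sin\phi,0),$$
with $a,b=O(r^{2d-1})$. Its $\phi\phi$ equation is $\Delta_{g_\infty}N=d\,(N-1/N)$.

Suppose that $N-1$ has a nonzero leading term $c(x)r^j$. Then $j(j-d)=2d$, which is impossible for $j\ge2d-1\ge d+2$. Hence $N=1$, and (2.4) gives $\mathrm{Ric}(g_\infty)=-d\,g_\infty$.

By (3.15) and (3.16), $q=r^d\tau/(d-2)+O(r^{d+1})$. Integrating (3.6) gives
$$h=h_{(0)}+h_{(d)}r^d+O(r^{d+1}).$$
The defining function $re^f$ that puts $g_\infty$ in the form (3.1) solves
$$2\partial_rf+r\big((\partial_rf)^2+|Df|^2\big)=(e^{-2a}-1)/r,\qquad f|_{r=0}=0 .$$
So $f$ is analytic and $O(r^{2d-1})$. This change of coordinates does not affect $h$ through order $r^d$. Thus $g_\infty$ and $g_M$ are analytic Einstein metrics with the same Fefferman–Graham data, and they coincide in normal form. Equation (3.5) follows from (3.13). ∎

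### 3.5 Which boundaries can occur

We now prove part 3. By evenness and $C^2$ convergence, the limiting fields have expansions
$$a=b=a_2r^2+o(r^2),\qquad h=h_0+h_2r^2+o(r^2),$$
with $h_0$ conformal to $h_{(0)}$.

Evaluate (3.7) at $r=y\epsilon$, and let $\epsilon\to0$ with $y>0$ fixed. Then $\Theta\to t=y^2/(1+y^2)$. By Appendix A, the diagonal blocks of $\widehat{\mathrm{Ric}}$ and $W$ have limits independent of $y$. In particular,
$$W^r{}_r,\ W^\phi{}_\phi\to6a_2,\qquad W_{ij}\to h_{2\,ij},\qquad \hat R_{ij}\to R_{ij}(h_0)-2h_{2\,ij}.$$
Also $(A-B)/r^2\to6a_2$. Write $A+B=2A-(A-B)$ and use the first equation of (3.7). The diagonal blocks of the second equation become, in the limit,
$$\Big[\widehat{\mathrm{Ric}}+\frac{2\operatorname{tr}W}{d+2}\,\hat g\Big]+t\,\big[d\,W-6a_2\,\hat g\big]=0\qquad\text{for all }0<t<1 .$$
Both brackets must vanish. The $rr$ component of the second gives $6(d-1)a_2=0$. Its other blocks then give $W=0$ and $h_2=0$. The first bracket now gives $\mathrm{Ric}(h_0)=0$. ∎

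## 4 The central charge and its higher-dimensional analogues

### 4.1 The stress tensor of the defect

For $d\ge3$, equation (3.5) says that
$$\mathrm{Ric}(h_\epsilon)=8\pi G_d\,\big(\langle T\rangle+o(1)\big),\qquad G_d=(d-2)\,\epsilon^{d-2}G_{d+1}.$$
This is the braneworld equation of [10] for a single copy of the bulk. It explains part 3 of the theorem: gravity on the defect is dynamical, so a general metric must be held in place by external sources.

These sources can be computed exactly. Take any Einstein metric (3.1), with no assumption of analyticity or Ricci-flatness. Set $a=b=0$ and $h=h_r$ in (3.4). Let $K=\frac12h^{-1}\partial_rh=O(r)$, extended by zero to the $r$ and $\phi$ directions. Then $\Gamma=0$, and (2.6) gives
$$E=\widehat{\mathrm{Ric}}+\frac{r}{r^2+\epsilon^2}\big(d\,hK+\hat g\operatorname{tr}K\big).$$
This vanishes at $\epsilon=0$, where $g=g_M+d\phi^2$. Subtracting that case, raising an index with $g$, and using (2.7), we find
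$$E^\mu{}_\nu=-\frac{\epsilon^2}{r}\big(d\,K^\mu{}_\nu+\delta^\mu_\nu\operatorname{tr}K\big),\qquad |S|=\epsilon\,|\operatorname{tr}K| .\tag{4.1}$$
So every boundary metric can be obtained with external sources that tend to zero in orthonormal frames, uniformly up to the defect.

Now take $d=2$. The external stress tensor is $\mathcal T=(E-\frac12g\operatorname{tr}E)/8\pi G_4$. We define the stress tensor of the defect as the reaction to it, integrated across the cone:
$$T_\star{}^i{}_j=-\frac1{\sqrt{|h_{(0)}|}}\int_0^{2\pi/n}\!d\phi\int_0^{r_0}\!dr\,\sqrt{|g|}\;\mathcal T^i{}_j .$$
Using (4.1) and (2.9),
$$T_\star{}^i{}_j=\frac1{8\pi G_3}\int_0^{r_0}\frac{2\epsilon^2r\,dr}{(r^2+\epsilon^2)^2}\,\sqrt{\frac{|h_r|}{|h_{(0)}|}}\;\frac{K^i{}_j-\delta^i_j\operatorname{tr}K}{r}.$$
The first factor in the integrand tends to a unit mass at $r=0$. Hence, independently of $r_0$,
$$T_\star\longrightarrow\frac{h_{(2)}-h_{(0)}\operatorname{tr}h_{(2)}}{8\pi G_3}.$$
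This is the full renormalized Brown–York tensor [15]. By (3.2), its trace is $cR(h_{(0)})/24\pi$. Restoring $\ell$,
$$c=\frac{3\ell}{2G_3}=\frac{3\pi\ell^2}{n\,G_4}.\tag{4.2}$$
The value is the same for every boundary metric and every state.

### 4.2 The sphere free energy

The exact solution (2.10) gives an independent derivation that uses no external sources. The tension of the defect cancels the conical curvature in the action. The trace of (2.4) then gives the Euclidean action
$$I=-\frac1{8\pi G_{d+2}}\int_{X_n}U .$$

Let $\mathsf a=\cos\theta/u$ be the radius of $S^d$. The components of (2.4) along the sphere read $U=(d-1)/\mathsf a^2-\Delta\log\mathsf a$. The last term integrates to zero, since its flux vanishes at $\theta=0$ and $\theta=\pi/2$. Substituting $\cos\theta=\sqrt{1+\epsilon^2}\,\tanh s$, we obtain
$$I=-\frac{(d-1)\operatorname{Vol}(S^d)}{8\pi G_{d+1}\sqrt{1+\epsilon^2}}\int_0^{s_0}\sinh^{d-2}s\,ds,\qquad \sinh s_0=\frac1\epsilon .\tag{4.3}$$
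This is exact in $n$ and $\epsilon$. For $d=2$,
$$I=-\frac{\operatorname{arsinh}(1/\epsilon)}{2G_3\sqrt{1+\epsilon^2}}=-\frac c3\log\frac2\epsilon+o(1),$$
with $c$ given by (4.2). This is the anomalous scaling of a conformal field theory on a sphere of radius $1/\epsilon$.

For general $d$, the bulk action of a ball of radius $s_0$ in hyperbolic space is
$$\frac{d\operatorname{Vol}(S^d)}{8\pi G_{d+1}}\int_0^{s_0}\sinh^ds\,ds=\frac{\operatorname{Vol}(S^d)}{8\pi G_{d+1}}\Big[\frac{\sqrt{1+\epsilon^2}}{\epsilon^d}-(d-1)\int_0^{s_0}\sinh^{d-2}s\,ds\Big].$$
The first term in brackets contains no logarithm, and for odd $d$ it contains no constant. The Gibbons–Hawking term is proportional to it. Hence (4.3) reproduces the logarithmic term of the holographic free energy for every even $d$ [19], and its constant term for every odd $d$. For example, it gives $F=\pi\ell^2/2G_4$ for $d=3$, and the anomaly coefficient $\pi\ell^3/8G_5$ for $d=4$.

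## 5 Discussion

The transition proposed in [1] does not occur in vacuum within its original ansatz. It does occur, for exact solutions, once the defect is the core of a vortex. For $d\ge3$, the two Fefferman–Graham data are then encoded in one defect metric. Its limit is the boundary metric, and the rate at which its Ricci tensor vanishes is the stress tensor.

The warp factor of our solutions peaks at the core. From the viewpoint of $M$, the defect is therefore an ultraviolet cutoff rather than an infrared locus, although it lies in the interior of $X_n$.

The results are classical and do not construct a quantum field theory on the defect. The theorem is local along $\Sigma$, uses the particular couplings (2.3), and assumes analyticity for $d\ge3$. Global versions, smooth data and dynamical stability remain open.

## Appendix A. Curvatures

For $g=\hat g/u^2$ in dimension $d+2$,
$$\mathrm{Ric}=\widehat{\mathrm{Ric}}+d\,\frac{\hat\nabla^2u}{u}+\Big(\frac{\hat\Delta u}{u}-(d+1)\frac{|\hat\nabla u|^2}{u^2}\Big)\hat g,\qquad \Delta m=u^2\hat\Delta m-d\,u\,\hat\nabla u\cdot\hat\nabla m .$$
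Differentiating $\Phi=um$ and $u^2=\Phi\cdot\Phi$ gives
$$\hat\nabla^2u=m\cdot\hat\nabla^2\Phi+u\,\partial m\cdot\partial m,\qquad u\hat\Delta u=\Phi\cdot\hat\Delta\Phi+|\hat\nabla\Phi|^2-|\hat\nabla u|^2,$$
$$(\hat\Delta\Phi)^\top=u(\hat\Delta m)^\top+2\hat\nabla u\cdot\hat\nabla m .$$
We also have
$$|\hat\nabla\Phi|^2=\operatorname{tr}(\Gamma+Q),\qquad |\hat\nabla u|^2=(\Gamma+Q)(m,m),\qquad u\hat\nabla u\cdot\hat\nabla m=[(\Gamma+Q)m]^\top .$$
Substitution in (2.4) gives (2.6) and (2.7).

Let $\hat g=dr^2+F^2d\phi^2+h$. Write primes for $\partial_r$ and put $K=\frac12h^{-1}h'$. Then
$$\hat R^r{}_r=-\operatorname{tr}K'-\operatorname{tr}K^2-\frac{F''}F,\qquad \hat R^\phi{}_\phi=-\frac{F''+F'\operatorname{tr}K+D^iD_iF}{F},$$
$$\hat R^i{}_j=R^i{}_j(h)-(K^i{}_j)'-\Big(\operatorname{tr}K+\frac{F'}F\Big)K^i{}_j-\frac{D^iD_jF}F .$$
The corresponding blocks of $\hat\nabla^2w$ are
$$w'',\qquad \frac{w'F'+Dw\cdot DF}F,\qquad w'K^i{}_j+D^iD_jw .$$
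Put $F=re^b$, $w=re^a$ and $rK=h^{-1}q+k/d$. Multiplying (3.7) by $r^2$ gives (3.8)–(3.11).

## Appendix B. The metric on the defect

Let $d\ge3$. Let $h_{(0)}$ be analytic and Ricci-flat, and let $\tau$ be analytic, traceless and conserved. We first solve the linearized equation $\mathrm{Ric}'(\gamma)=\tau$ near $p$, by the usual harmonic-gauge argument [20].

Choose a non-null analytic hypersurface $\Pi\subset\Sigma$ through $p$. Let $\bar h$ be its metric and $\mathrm{II}$ its second fundamental form, and put $\pi=\mathrm{II}-\bar h\operatorname{tr}\mathrm{II}$. Choose a coordinate $x^1$ on $\Pi$ with $v=dx^1$ non-null. In the linearized Gauss and Codazzi constraints with source $\tau$, take
$$\delta\bar h=f\bar h,\qquad \delta\pi=\eta\otimes v+v\otimes\eta .$$
The Gauss constraint has principal part $-(d-2)\Delta_{\bar h}f$ and contains no derivatives of $\eta$. The Codazzi constraint is first order in $f$ and $\eta$. Its coefficient of $\partial_1\eta$ is the invertible map $\eta\mapsto|v|^2\eta+(v\cdot\eta)v$. The Cauchy–Kovalevskaya theorem in the direction $x^1$ solves this system.

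Complete these Cauchy data so that $\beta_j=\nabla^i\gamma_{ij}-\frac12\nabla_j\operatorname{tr}\gamma$ vanishes on $\Pi$. Then solve $\frac12\Delta_L\gamma=\tau$ by Cauchy–Kovalevskaya, where $\Delta_L$ is the Lichnerowicz operator. Since $\tau$ is traceless and conserved, $\nabla^i\nabla_i\beta_j=0$. The constraints make the normal derivative of $\beta$ vanish on $\Pi$. Hence $\beta=0$ and $\mathrm{Ric}'(\gamma)=\tau$.

The metric $h^\zeta=h_{(0)}+\zeta\gamma$ has Ricci tensor $\zeta\tau+O(\zeta^2)$ and scalar curvature $O(\zeta^2)$. Solve
$$\frac{4(d-1)}{d-2}\,\Delta_{h^\zeta}\psi=R(h^\zeta)\,\psi,$$
with $\psi=1$ and vanishing normal derivative on $\Pi$, treating $\zeta$ as an additional analytic variable. Then $\psi=1+O(\zeta^2)$ on a fixed complex neighborhood of $p$. The metric $\psi^{4/(d-2)}h^\zeta$ is scalar-flat and has Ricci tensor $\zeta\tau+O(\zeta^2)$. Setting $\zeta=\epsilon^{d-2}$ gives (3.13).

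## References

[1] C. Arias, *Reconstructing the boundary of AdS from an infrared defect*, arXiv:2307.02771.

[2] J. D. Brown and M. Henneaux, Commun. Math. Phys. **104** (1986) 207.

[3] R. Gregory, *Nonsingular global string compactifications*, hep-th/9911015.

[4] I. Olasagasti and A. Vilenkin, *Gravity of higher-dimensional global defects*, hep-th/0003300.

[5] D. Kim, Y. Kim and J. Lee, *Black brane world from gravitating half σ-lump*, hep-th/0401085.

[6] M. Gremm, *Four-dimensional gravity on a thick domain wall*, hep-th/9912060.

[7] V. Moncrief, Ann. Phys. **141** (1982) 83; K. Kröncke and O. Petersen, arXiv:2110.14619.

[8] S. Kichenassamy and A. D. Rendall, *Analytic description of singularities in Gowdy spacetimes*, Class. Quantum Grav. **15** (1998) 1339.

[9] L. Randall and R. Sundrum, hep-th/9906064; S. S. Gubser, hep-th/9912001.

[10] S. de Haro, K. Skenderis and S. N. Solodukhin, *Gravity in warped compactifications and the holographic stress tensor*, hep-th/0011230.

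[11] P. Figueras and T. Wiseman, *Gravity and large black holes in Randall–Sundrum II braneworlds*, arXiv:1105.2558.

[12] M. Stein, *Perturbative construction of stationary Randall–Sundrum II black holes on a 5-brane*, arXiv:1605.06128.

[13] I. Akal, Y. Kusuki, T. Takayanagi and Z. Wei, arXiv:2007.06800; R.-X. Miao, *Codimension-n holography for cones*, arXiv:2101.10031.

[14] K. Skenderis and S. N. Solodukhin, *Quantum effective action from the AdS/CFT correspondence*, hep-th/9910023.

[15] S. de Haro, K. Skenderis and S. N. Solodukhin, Commun. Math. Phys. **217** (2001) 595, hep-th/0002230.

[16] C. Fefferman and C. R. Graham, *The ambient metric*, arXiv:0710.0919.

[17] S. Kichenassamy, *On a conjecture of Fefferman and Graham*, Adv. Math. **184** (2004) 268.

[18] W. Walter, *An elementary proof of the Cauchy–Kowalevsky theorem*, Amer. Math. Monthly **92** (1985) 115.

[19] M. Henningson and K. Skenderis, *The holographic Weyl anomaly*, hep-th/9806087.

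[20] Y. Fourès-Bruhat, Acta Math. **88** (1952) 141.
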